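# Deciding Bisimilarity of One-Clock Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm for timed bisimilarity of nondeterministic timed automata with a single clock and binary constants. The best earlier bound known to us is the exponential one that holds for any number of clocks. Our presentation echoes the logical-time view that An et al. introduced for learning such automata. We first solve an easier problem, in which we are told how the clocks of bisimilar states are aligned. We then show that the alignments can be guessed from polynomially many candidates, all of which may be tried at once. The algorithm also handles probabilistic edges and a variable whose rate depends on the location, and it yields parameter synthesis. A second clock, or simulation in place of bisimilarity, makes the problem EXPTIME-complete, and undecidable once rates vary.

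## 1 Introduction

Čerāns [6] proved in 1992 that timed bisimilarity of timed automata [1] is decidable. Two systems are timed bisimilar if each can match every action and every delay of the other, indefinitely. This is the standard branching-time equivalence for real-time models, and it remains decidable where language equivalence does not. Timed bisimilarity and timed simulation are both EXPTIME-complete [6,15,20], and so are their probabilistic versions [19].

The hardness proof in [15] uses many clocks. With one clock, reachability drops to NL [14], and one may hope that bisimilarity becomes easy too. The obstacle is that two automata together have *two* clocks, which need not be reset at the same moments. Their difference can take exponentially many integer values. Indeed, two clocks already make reachability PSPACE-complete [8] and can express the EXPTIME-complete countdown games [13]. To our knowledge, the complexity of one-clock bisimilarity has remained open between P and EXPTIME.

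Earlier work falls into two groups. The first develops zone-based procedures for general timed automata [9,22], most recently with virtual clocks [16] and with witnesses and counterexamples [17]. These give no polynomial bound for one clock. The second studies *deterministic* one-clock automata, mainly for learning. Verwer et al. [21] bound the length of distinguishing words in discrete time, and Doveri et al. [7] give a canonical form. An et al. [2] observe an automaton in *logical time*, recording for each action the clock value and whether the clock is reset. Agreement in logical time implies agreement in real time. Their learner first obtains the hidden resets from a smart teacher, and then guesses them at exponential cost.

In this paper, we prove that timed bisimilarity of one-clock timed automata is P-complete. We treat pairs of nondeterministic automata in two steps, which parallel those of [2]. The hidden information is now an *alignment*: a line in the plane that translates one logical time into the other. First, we suppose that the relevant alignments are given, and reduce bisimilarity to a finite fixed-point computation. Second, we guess them. The main technical result is that every relevant line passes through a pair of constants of the automata. Superfluous guesses do no harm, so no search is needed. Confining equivalent pairs to a few lines has a precedent in the *belts* used for one-counter processes [5,11].

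The proof allows probabilistic edges, and a variable that rises, falls or stops depending on the location. For varying rates we know of no earlier decidability result, and we show that simulation is undecidable there. We also synthesize the parameter values that make two automata bisimilar. All results concern strong bisimilarity, without silent actions. The proofs are collected in Appendix A.

Sect. 2 fixes the model. Sect. 3 treats given alignments and Sect. 4 guessed ones. Sect. 5 covers parameters and lower bounds, and Sect. 6 concludes.

## 2 Preliminaries

All numbers in the input are written in binary. An *update* is an element $u\in\mathbb Q\cup\{\bot\}$. It acts on a real $x$ by $x[\bot]=x$, and by $x[u]=u$ for $u\in\mathbb Q$.

**Definition 1 (One-variable automata).** A one-variable automaton is a tuple $\mathcal A=(\Sigma,Q,r,\Delta)$. Here $\Sigma$ and $Q$ are finite sets of actions and locations, $r\colon Q\to\mathbb Q$ assigns *rates*, and $\Delta$ is a finite set of *edges* $(q,\sigma,I,\beta)$. An edge consists of

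- a source $q\in Q$ and an action $\sigma\in\Sigma$;
- a *guard* $I$, which is an interval with rational or infinite endpoints;
- a distribution $\beta$ giving positive rational probabilities to finitely many *branches* $(u,q')$, where $u$ is an update and $q'\in Q$.

A *state* is a pair $s=(q,x)\in Q\times\mathbb R$. A delay $t\ge0$ leads to $s+t=(q,x+r(q)t)$. An edge with source $q$ is *enabled* at $s$ if $x$ lies in its guard. The *outcome* of its branch $(u,q')$ is then $(q',x[u])$.

A *one-clock timed automaton* (OTA) has all rates equal to $1$, updates in $\{\bot,0\}$, natural numbers as finite endpoints, and one branch per edge. Allowing several branches gives one-clock probabilistic timed automata. Two automata are compared inside their disjoint union.

Let $R$ be a relation on states, and take two edges with the same action, enabled at $s$ and $s'$ respectively. They *match modulo $R$* if their distributions have a coupling in which every pair of branches of positive weight has $R$-related outcomes. (A coupling is a joint distribution with the given marginals.) This is the usual lifting of $R$ to distributions [18]. For edges with one branch, it says that the two successors are related.

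**Definition 2 (Timed bisimilarity).** A relation $R$ is a *timed bisimulation* if every $(s,s')\in R$ satisfies:

- **(B1)** $(s+t,s'+t)\in R$ for all $t\ge0$;
- **(B2)** every edge enabled at $s$ matches, modulo $R$, some edge enabled at $s'$, and conversely.

*Timed bisimilarity* $\sim$ is the largest timed bisimulation. Dropping "and conversely" defines *timed simulation*.

Couplings can be reversed and composed, so $\sim$ is an equivalence.

*Remark 1.* Interval invariants can be encoded. Restrict each edge to the values at which its source state and all its outcomes satisfy their invariants. Then add self-loops on a fresh action, enabled exactly outside the invariant. A delay that leaves an interval never re-enters it. The states reached in this way are therefore bisimilar to each other and to no legal state.

Let $Z$ be the set of updates of $\mathcal A$ other than $\bot$. Let $K$ consist of $0$, the elements of $Z$, and the finite endpoints of guards. As in [14], we cut the real line only at these constants: an *open region* is a maximal open interval of $\mathbb R\setminus K$. Each guard is true throughout an open region or false throughout it.

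*Example 1.* Consider two OTAs, with edges labelled by action, guard and update:
$$p_0\xrightarrow{a,\,[2,2],\,\bot}p_1\xrightarrow{b,\,[5,5],\,\bot}p_2,\qquad\qquad q_0\xrightarrow{a,\,[2,2],\,0}q_1\xrightarrow{b,\,[3,3],\,\bot}q_2 .$$
We have $(p_0,0)\sim(q_0,0)$. Yet the logical times differ, since $b$ occurs at clock value $5$ on the left and $3$ on the right. In fact $(p_1,x)\sim(q_1,y)$ holds exactly when $x-y=2$, or when both $x>5$ and $y>3$. The line $x-y=2$ is the hidden information that reconciles the two logical times.

## 3 Deciding Bisimilarity from Given Alignments

In this section, we assume that the relevant lines are supplied with the input. They play the role of the resets revealed by the smart teacher of [2].

### 3.1 Alignments and cells

An *alignment set* is a finite set $\Lambda$ of lines in $\mathbb R^2$, none of them horizontal or vertical, that is closed under swapping the two coordinates. It determines a finite set of *special values*
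$$X=K\cup\{x\mid (x,c)\text{ lies on a line of }\Lambda\text{ for some }c\in Z\}.$$
These include the values at which keeping the variable on one side and resetting it on the other lands on an alignment.

Let $\mathcal H$ consist of the lines of $\Lambda$ together with the lines $x=\xi$ and $y=\xi$ for $\xi\in X$. Two points belong to the same *cell* if, for every line of $\mathcal H$, both lie on it or both lie strictly on the same side of it. A cell is a point, an open segment or ray, or an open convex polygon that may be unbounded.

**Lemma 1.** *Let $(x,y)$ and $(x',y')$ belong to the same cell, and let $u,u'\in Z\cup\{\bot\}$. Then $(x[u],y[u'])$ and $(x'[u],y'[u'])$ belong to the same cell.*

A *piece* is a pair $(q,J)$ of a location and an open region. Its states are the $(q,x)$ with $x\in J$.

**Definition 3 (Adequacy).** A piece $(q,J)$ is

- *flat* if all its states are bisimilar;
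- *aligned* if, whenever $x\in J\setminus X$ and $(q,x)\sim(q',y)$, the point $(x,y)$ lies on a line of $\Lambda$.

The set $\Lambda$ is *adequate* if every piece is flat or aligned.

In a flat piece the exact value of the variable is irrelevant. In an aligned piece it may matter, but any bisimilar state holds the same information in one of finitely many ways, except at special values.

**Theorem 1.** *If $\Lambda$ is adequate, then for all locations $p,q$ the set $\{(x,y)\mid(p,x)\sim(q,y)\}$ is a union of cells.*

*Example 2.* In Example 1, the three lines $x-y\in\{-2,0,2\}$ form an adequate set, with $X=\{-2,0,2,3,5\}$. The piece $(p_1,(3,5))$ is aligned and $(p_1,(5,\infty))$ is flat. The diagonal alone is not adequate.

### 3.2 Decision algorithm

A set $W$ of triples $(p,q,C)$, where $C$ is a cell, represents the relation
$$R_W=\{((p,x),(q,y))\mid (p,q,C)\in W,\ (x,y)\in C\}.$$
Write $C\to_{p,q}C'$ if $(x+r(p)t,\,y+r(q)t)\in C'$ for some $(x,y)\in C$ and some $t\ge0$. Algorithm 1 discards a whole cell as soon as it finds a violation inside it.

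**Algorithm 1: Bisimilarity from an alignment set**

*Input:* an automaton $\mathcal A$ and an alignment set $\Lambda$ with rational coefficients.

1. Compute the cells, and a rational point $(x_C,y_C)$ in each cell $C$.
2. Let $W$ be the set of all triples $(p,q,C)$.
3. As long as possible, remove from $W$ a triple $(p,q,C)$ such that
   - $C\to_{p,q}C'$ for some $C'$ with $(p,q,C')\notin W$, or
   - the pair $((p,x_C),(q,y_C))$ violates (B2) for $R_W$.
4. Return $W$.

**Theorem 2.** *For every $\Lambda$, Algorithm 1 returns a set $W$ with $R_W\subseteq{\sim}$. If $\Lambda$ is adequate, then $R_W={\sim}$.*

The first statement corresponds to Theorem 1 of [2]: agreement under any proposed annotation implies real agreement.

### 3.3 Complexity

The number of lines is $N\le|\Lambda|+2(|K|+|Z||\Lambda|)$. They form $\mathcal O(N^2)$ cells, which can be listed with sample points in polynomial time. Hence there are $\mathcal O(|Q|^2N^2)$ triples, and each is removed at most once.

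Testing $C\to_{p,q}C'$ amounts to solving a system of linear inequalities in three variables. Testing whether two edges match is a maximum-flow problem [3]. So Algorithm 1 runs in time polynomial in the sizes of $\mathcal A$ and $\Lambda$.

## 4 Deciding Bisimilarity from Guessed Alignments

We now drop the assumption that $\Lambda$ is given. Suppose two bisimilar states change their behaviour at the same moment. One expects both variables to reach constants at that moment, so we guess these two constants and the two rates. Let $\Lambda_0$ be the set of all lines
$$\{(k+\rho t,\ k'+\rho't)\mid t\in\mathbb R\},$$
where $k,k'\in K$ and $\rho,\rho'$ are non-zero rates of $\mathcal A$. For an OTA these are the lines $x-y=k-k'$. From here on, *aligned* and $X$ refer to $\Lambda_0$.

It is not obvious that these guesses suffice. A change at a constant may be invisible, because nondeterminism can mask it. An offset may also be inherited from a distant successor, after many resets and changes of rate. The next lemma shows that inheritance produces no new lines.

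**Lemma 2.**

1. *Suppose an edge with source $q$ is enabled on the open region $J$ and has a branch $(\bot,q')$. If $(q',J)$ is aligned, then so is $(q,J)$.*
2. *Suppose $(q,x)\sim(q',y)$ and $r(q)\ne0$. If $(q,x)+t$ belongs to an aligned piece for some $t\ge0$, then $(x,y)$ lies on a line of $\Lambda_0$.*

**Theorem 3.** *The alignment set $\Lambda_0$ is adequate.*

The idea of the proof is as follows. Take two bisimilar states, both with non-zero rate, whose values lie on no line of $\Lambda_0$, and let time pass. The two variables never reach constants simultaneously. Whenever one side crosses a constant, the other is inside an open region, where by induction nothing observable changes. Since the two sides are equivalent, nothing changes on the first side either.

Running Algorithm 1 once, on all the guesses together, gives the main result.

**Theorem 4.** *Timed bisimilarity of one-variable automata is decidable in polynomial time. It is P-complete, already for OTAs.*

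*Complexity analysis.* With $m$ distinct non-zero rates, $|\Lambda_0|\le m^2|K|^2$. For an OTA we have $X\subseteq\{k-k'\mid k,k'\in K\}$, so there are $\mathcal O(|K|^2)$ lines and $\mathcal O(|Q|^2|K|^4)$ triples. This count depends on the number of constants and not on their size.

The theorem also covers the equivalence queries of [2], where the automata are deterministic and have initial and accepting locations.

**Corollary 1.** *Equality of the timed languages of two deterministic OTAs is decidable in polynomial time.*

## 5 Parameters and Lower Bounds

*Parameters.* In a *parametric* automaton, guard endpoints and reset values are rational affine expressions in finitely many parameters, which range over $\mathbb R_{\ge0}$. Rates and probabilities are fixed numbers. Theorems 1 and 3 do not use the rationality of constants, so they hold under every valuation.

**Theorem 5.** *For locations $p,q$ of a parametric one-variable automaton, the valuations under which $(p,0)\sim(q,0)$ form a computable finite union of convex polyhedra, given by strict and non-strict inequalities. Deciding whether this set is non-empty is NP-complete.*

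*Lower bounds.* A *two-variable automaton* has a pair of rates in each location, and a pair of guards and of updates on each edge. The next theorem delimits Theorem 4. Its proof is routine and we claim no new technique for it. It combines countdown games [13], Defender's forcing [12], and the usual encoding of counters by exponents (cf. [10]).

**Theorem 6.** *Timed simulation between OTAs and timed bisimilarity of two-clock timed automata are EXPTIME-complete. Timed simulation between one-variable automata and timed bisimilarity of two-variable automata are undecidable, even with one branch per edge.*

**Table 1.** Complexity by model. The number of variables is counted per automaton.

| | Bisimilarity, one variable | Simulation, one variable | Bisimilarity, two variables |
|---|---|---|---|
| Clocks | **P-complete** | EXPTIME-complete | EXPTIME-complete |
| Arbitrary rates | **P-complete** | undecidable | undecidable |

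## 6 Conclusion

We have determined the complexity of timed bisimilarity for every number of clocks: it is P-complete for one clock and EXPTIME-complete for two or more. The polynomial algorithm guesses how the logical times of two automata correspond and checks all guesses in a single fixed-point computation. It extends to probabilities, varying rates and parameters.

Weak bisimilarity and resets to a nondeterministically chosen value remain open to our method. In both cases a state may have infinitely many successors under one action.

## Appendix A: Proofs for Lemmas and Theorems

### Proof of Lemma 1

The claim is immediate if both updates are $\bot$ or neither is. By symmetry, let $u=\bot$ and $u'=c\in Z$. A horizontal line does not distinguish $(x,c)$ from $(x',c)$. Any other line of $\mathcal H$ meets the line $y=c$ in a single point $(\xi,c)$, and $\xi\in X$. The vertical line at $\xi$ belongs to $\mathcal H$, so $x$ and $x'$ compare with $\xi$ in the same way. ∎

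### Proof of Theorem 1

Adequacy and the symmetry of $\Lambda$ give the following fact.

> $(*)$ Suppose $(p,x)\sim(q,y)$ and $(x,y)$ lies on no line of $\Lambda$. If $x\notin X$, then the piece of $(p,x)$ is flat. If $y\notin X$, then the piece of $(q,y)$ is flat.

Let $(p,x)\sim(q,y)$, and let $C$ be the cell of $z=(x,y)$. We show that $(p,x')\sim(q,y')$ for every $z'=(x',y')\in C$. We may assume that $C$ is not a single point.

*Case 1: $z$ lies on no line of $\Lambda$.* If $x\in X$, then $x'=x$. Otherwise $x'$ is in the open region of $x$, and $(*)$ applies. Either way $(p,x')\sim(p,x)$. Likewise $(q,y')\sim(q,y)$, and transitivity gives the claim.

*Case 2: $z$ lies on a line $L\in\Lambda$.* Then $C$ is an open segment or ray of $L$, and its points lie on no other line of $\mathcal H$. In particular $x,y\notin X$. Define
$$R=\{((p_1,x'),(q_1,y'))\mid (p_1,x)\sim(q_1,y),\ (x',y')\in C\}.$$
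It suffices to show that $R\cup{\sim}$ is a timed bisimulation. Fix a pair in $R$, with locations $p_1,q_1$ and point $z'=(x',y')$.

For (B2), the same edges are enabled at $z'$ as at $z$. Take two edges that match modulo $\sim$ at $z$, and use the same coupling at $z'$. Consider coupled branches $(u,p_2)$ and $(u',q_2)$, so that $(p_2,x[u])\sim(q_2,y[u'])$.

- If $u=u'=\bot$, the outcomes at $z'$ are related by $R$.
- If $u,u'\in Z$, the outcomes at $z'$ are the same as at $z$.
- Suppose $u=\bot$ and $u'=c\in Z$. Since $x\notin X$, the point $(x,c)$ lies on no line of $\Lambda$. By $(*)$, we get $(p_2,x')\sim(p_2,x)\sim(q_2,c)$. The remaining case is symmetric.

For (B1), let $v=(r(p_1),r(q_1))$.

- Suppose $v$ is zero or parallel to $L$, and let $t\ge0$. If $z'+tv\in C$, the delayed pair is in $R$. Otherwise $z'+tv$ lies beyond the end of $C$ in direction $v$, so it equals $z+t'v$ for some $t'\ge0$. The delayed pair is then bisimilar, because the pair at $z$ is.
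- Suppose $v$ is non-zero and not parallel to $L$. For small $t>0$, the point $z+tv$ lies on no line of $\mathcal H$, and its coordinates are in the open regions of $x$ and $y$. The pair at this point is bisimilar, so both pieces are flat by $(*)$. Hence $(p_1,x')\sim(q_1,y')$, and (B1) follows. ∎

### Proof of Theorem 2

Let $W$ be the returned set. Since the first removal rule no longer applies, $R_W$ satisfies (B1). Since the second does not apply, (B2) holds at the sample point of every triple in $W$. The enabled edges are the same throughout a cell. By Lemma 1, so is membership in $R_W$ of the outcomes of any two branches. Thus (B2) holds throughout the cell, and $R_W\subseteq{\sim}$.

Now let $\Lambda$ be adequate. We show that ${\sim}\subseteq R_W$ is an invariant. It holds initially. Suppose that $(p,q,C)$ contains a bisimilar pair. By Theorem 1, all its pairs are bisimilar. If $C\to_{p,q}C'$, then $(p,q,C')$ contains a bisimilar pair and so belongs to $W$. The sample pair of $C$ satisfies (B2) for $\sim$, and therefore for the larger relation $R_W$. Neither rule removes $(p,q,C)$. ∎

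### Proof of Lemma 2

(1) Let $x\in J\setminus X$ and $(q,x)\sim(p,y)$. By (B2), the branch $(\bot,q')$ is coupled with some branch $(u,p')$ such that $(q',x)\sim(p',y[u])$. As $(q',J)$ is aligned, $(x,y[u])$ lies on a line of $\Lambda_0$. If $u\in Z$, this would put $x$ in $X$. So $u=\bot$, and $(x,y)$ lies on that line.

(2) Let $(q,J')$ be the aligned piece, and put $v=(r(q),r(q'))$. The region $J'$ is open, $X$ is finite and $r(q)\neq0$. Hence $x+r(q)t\in J'\setminus X$ for infinitely many $t\ge0$. For each such $t$, the delayed states are bisimilar, so $(x,y)+tv$ lies on a line of $\Lambda_0$. Two of these distinct points lie on the same line. That line has direction $v$ and therefore contains $(x,y)$. ∎

### Proof of Theorem 3

Let $\sim_0$ relate all states. Put $s\sim_{n+1}s'$ if $s+t\sim_n s'+t$ for all $t\geq0$, and $(s,s')$ satisfies (B2) for $\sim_n$. By induction, each $\sim_n$ is an equivalence containing $\sim$. Taking $t=0$ shows that the sequence decreases.

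Its intersection is $\sim$. Indeed, the intersection clearly satisfies (B1). Two given states have only finitely many edges and outcomes, and on these outcomes $\sim_n$ eventually coincides with the intersection. So (B2) holds as well.

Call a piece *loose* if it is not aligned. It suffices to prove, for every $n$:

> $(H_n)$ Any two states of the same loose piece are related by $\sim_n$.

This is trivial for $n=0$. Assume $(H_n)$, let $(q,J)$ be loose, and let $x,x'\in J$. We show $(q,x)\sim_{n+1}(q,x')$.

*Edges.* Match each enabled edge with itself, coupling every branch with itself. A resetting branch has equal outcomes. A branch $(\bot,q')$ leads to the piece $(q',J)$, which is loose by Lemma 2(1). Its outcomes are related by $(H_n)$.

*Delays.* If $r(q)=0$, then $(H_n)$ applies directly, so let $r(q)\neq0$. As $(q,J)$ is loose, there are $x_0\in J\setminus X$ and a state $(q',y_0)\sim(q,x_0)$ such that $(x_0,y_0)$ lies on no line of $\Lambda_0$. For $t\geq0$, write
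$$x_t=x_0+r(q)t,\qquad y_t=y_0+r(q')t .$$
Let $\varphi(t)$ be the $\sim_n$-class of $(q,x_t)$. By (B1), it is also the class of $(q',y_t)$. We claim that $\varphi$ is constant.

This is clear if $r(q')=0$. Otherwise, fix $t\ge0$. If both $x_t$ and $y_t$ were in $K$, then $(x_0,y_0)$ would lie on the line through $(x_t,y_t)$ with direction $(r(q),r(q'))$, which belongs to $\Lambda_0$. So one of the following holds.

- $x_t\notin K$. The piece of $(q,x_t)$ is loose by Lemma 2(2). By $(H_n)$, the function $\varphi$ is constant near $t$.
- $y_t\notin K$. As $\Lambda_0$ is symmetric, Lemma 2(2) applies with the two states exchanged. So the piece of $(q',y_t)$ is loose, and again $\varphi$ is constant near $t$.

Thus $\varphi$ is locally constant on $[0,\infty)$, and hence constant.

Every value reached from $x$ or $x'$ by a delay lies in $J$ or equals some $x_t$. By $(H_n)$ and the claim, all the corresponding states are $\sim_n$-equivalent to $(q,x_0)$. Hence $(q,x)+t\sim_n(q,x')+t$ for all $t\geq0$, which proves $(H_{n+1})$. ∎

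### Proof of Theorem 4

The set $\Lambda_0$ is computable in polynomial time. By Theorems 2 and 3, Algorithm 1 computes $\sim$ from it, in polynomial time by Sect. 3.3. To compare two states with rational values, look up their cell.

Bisimilarity of finite labelled transition systems is P-complete [4]. Such a system is an OTA whose guards are all $[0,\infty)$. ∎

### Proof of Corollary 1

Add a rejecting sink so that every action has exactly one enabled edge at every non-negative value. Give each accepting location a self-loop on a fresh action, with guard $[0,\infty)$ and update $\bot$. Bisimilar states then accept the same timed words.

Conversely, consider the relation "accept the same timed words" on states with non-negative values. Related states agree on the empty word, and hence on the fresh action. A delay $t$ preserves the relation, because a non-empty word is accepted from $s+t$ exactly when it is accepted from $s$ with $t$ added to its first delay. An action preserves the relation by determinism. So it is a timed bisimulation, and Theorem 4 applies. ∎

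### Proof of Theorem 5

Index the lines of $\mathcal H$ by the expressions and rates from which they are built, allowing repetitions. Each line is the zero set of an affine form in $x$, $y$ and the parameters, with rational coefficients. Identify a cell with its vector of signs.

The result of Algorithm 1 depends only on the following data:

- which sign vectors are realized;
- which relations $C\to_{p,q}C'$ hold;
- into which cell each pair of updates maps each cell.

The enabled edges and the cell of $(0,0)$ can be read off the sign vectors. Each item above asks whether some sign conditions are satisfiable in $x,y,t$. The conditions concern one pool of polynomially many affine forms: the form $t$, and the forms of the lines evaluated at $(x+\rho t,y+\rho't)$ and at $(x[u],y[u'])$, for all rates and updates.

Eliminate $t$, $y$ and $x$ in turn. In each step, keep the forms that do not contain the variable, and for each pair of forms containing it add a combination that cancels it. The signs of the new forms determine the order of the roots of the old ones, and hence which sign conditions are satisfiable. Three steps produce polynomially many affine forms in the parameters, with coefficients of polynomial size.

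The answer is constant on each set of valuations where these forms have prescribed signs. Such a set is a convex polyhedron. If it is non-empty, it contains a rational point of polynomial size. Enumerating the sign patterns and applying Theorem 4 computes the union. Guessing one point gives membership in NP.

For hardness, take a subset-sum instance $a_1,\dots,a_n,T\in\mathbb N$ and parameters $\pi_1,\dots,\pi_n$. All rates are $1$, and all edges lead to a location without edges. Both $p$ and $q$ offer action $\sigma_i$ at the values $0$ and $1$, and $p$ also offers it at $\pi_i$. Action $\sigma$ is offered by $p$ at $\sum_i a_i\pi_i$ and by $q$ at $T$. Then $(p,0)\sim(q,0)$ exactly when all $\pi_i\in\{0,1\}$ and $\sum_i a_i\pi_i=T$. ∎

### Proof of Theorem 6

The EXPTIME upper bounds are known [6,20]. All four lower bounds come from one game.

**The game.** There are two variables $x,y$, both initially $0$, and finitely many nodes, each with a pair of rates. The nodes include an initial node $w_0$ and a goal $g$ without outgoing moves. A *move* $e$ has a source node, a guard and an update for each variable, and a non-empty set $V_e$ of nodes that share the same rates.

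In each round, Attacker chooses a delay and an enabled move $e$. Then Defender chooses the next node from $V_e$. Attacker wins on reaching $g$. A position is *safe* if Attacker has no winning strategy from it.

A safe position stays safe under delays, and every move from it has a safe answer. From an unsafe position Attacker wins within a bounded number of rounds, because Defender has finitely many choices in each round.

Below, $V$ ranges over $\{w_0\}$ and the sets $V_e$. The actions are the moves and a fresh action $\mathit{win}$.

**Reduction to simulation.** The left automaton has the variable $x$ and the locations $V$, with the common $x$-rate of the nodes of $V$. For each move $e$ whose source is in $V$, it has an $e$-edge from $V$ to $V_e$ with the guard and update of $x$. It has a $\mathit{win}$-loop at $V$ if $g\in V$.

The right automaton has the variable $y$. Its locations are the nodes, with their $y$-rates, and a location $U$ that loops on all actions. At a node $w$ it behaves as follows.

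- If $e$ has source $w$ and the $y$-guard holds, then action $e$ applies the $y$-update and may lead to any node of $V_e$.
- Otherwise action $e$ leads to $U$.
- Action $\mathit{win}$ leads to $U$ if $w\ne g$, and is disabled at $g$.

We claim that, for $w\in V$, the state $(w,y)$ simulates $(V,x)$ exactly when $(w,x,y)$ is safe. The pairs coming from safe positions, together with all pairs having $U$ on the right, form a simulation. For an unsafe position, use induction on the number of rounds Attacker needs. At $g$, the action $\mathit{win}$ is unmatched. Elsewhere, his winning delay and move force the right automaton into a node of $V_e$, from which he needs fewer rounds.

**Reduction to bisimilarity.** Use both variables. The locations are $A_V$ and $B_{V,w}$ for $w\in V$, with the rates of $V$, and one location without edges. For each move $e$ with source in $V$, add the following $e$-edges, all with the guards and updates of $e$:

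- from $A_V$ and from every $B_{V,w}$, to every $B_{V_e,w'}$;
- from $A_V$ to $A_{V_e}$;
- from $B_{V,w}$ to $A_{V_e}$, provided that $w$ is not the source of $e$.

If $g\in V$, add $\mathit{win}$-edges to the location without edges, from $A_V$ and from each $B_{V,w}$ with $w\neq g$.

We claim that $(A_V,x,y)\sim(B_{V,w},x,y)$ exactly when $(w,x,y)$ is safe. In a safe position, each edge of either side can be answered so that the two states become identical, with one exception. The exception is the edge from $A_V$ to $A_{V_e}$ for a move $e$ with source $w$. It is answered by going to $B_{V_e,w'}$, where $w'$ is a safe answer to $e$. So these pairs, together with the identity, form a bisimulation. In an unsafe position, the exceptional edges carry out Attacker's strategy until $\mathit{win}$ is unmatched, by the same induction as above.

**Hardness with clocks.** A countdown game is a finite graph with edges $(s,d,s')$, where $d$ is a positive integer in binary, together with an initial vertex and an initial budget $c$. In each round, the first player picks a label $d$ of an outgoing edge that does not exceed the remaining budget. The second player picks an outgoing edge with that label, and the budget decreases by $d$. The first player wins if the budget reaches exactly $0$. Deciding the winner is EXPTIME-complete [13].

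Take the vertices and $g$ as nodes, with all rates equal to $1$. For each vertex $s$ and outgoing label $d$, add a move with guards $x=d$ and $y\le c$. It resets $x$ to $0$, and its set $V_e$ consists of the $d$-successors of $s$. From each vertex, also add a move to $\{g\}$ with guards $x=0$ and $y=c$. The clock $y$ measures the budget spent, so Attacker wins exactly when the first player does. The two reductions now produce OTAs and two-clock timed automata, respectively.

**Undecidability with rates.** We simulate a two-counter machine. Counter values $(i,j)$ are stored as $x=2^{-i}3^{-j}$ at nodes with rates $(0,0)$. The first move sets $x$ to $1$.

The following gadget multiplies $x$ by $\lambda\in\{2,3,\frac12,\frac13\}$:

1. Reset $y$ to $0$ and enter a node with rates $(-1,1)$.
2. Leave it under the guard $x=0$, for a node with rates $(\lambda,-1)$.
3. Leave that node under the guard $y=0$.

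This implements increments and decrements. To test the first counter, Attacker announces either $i=0$ or $i>0$. Defender chooses between continuing accordingly and entering a check. Both choices are nodes with rates $(0,0)$.

In the check for $i=0$, Attacker may multiply by $3$ any number of times. In the check for $i>0$, he must multiply by $2$ once, and may then multiply by $2$ or $3$ any number of times. Either check ends with a move to $\{g\}$ under the guard $x=1$. So Attacker wins a check exactly when his announcement was true. The second counter is tested in the same way, with $2$ and $3$ exchanged.

Finally, the halting instruction has a move to $\{g\}$. Attacker therefore wins exactly when the machine halts, and the two reductions give the undecidability claims. ∎
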